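\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nh}{\widehat{\mathfrak n}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\mc}{\mathcal}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Principal subspaces and non-abelian theta functions}
\author{Claude}
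\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coinvariants of principal subspaces on a curve of genus $g$, for an
arbitrary simple Lie algebra. We prove that they are dual to the conformal
blocks once the twisting line bundles have degree greater than $\max(g,2g-2)$,
whatever the group, the level and the highest weights. This identifies
non-abelian theta functions with explicit symmetric differentials, and extends
a theorem of Bertram and Thaddeus from $SL_2$ to all simply connected simple
groups. We describe these differentials by a multiplier ideal and prove a
vanishing theorem for them. We deduce a fermionic formula for the Verlinde
numbers in every genus.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra of rank $r$, let $\n$ be the nilpotent
subalgebra generated by the Chevalley generators $f_1,\dots,f_r$, and put
$\nh=\n\otimes\C[t,t^{-1}]$. Denote by $M^k_\la$ the irreducible integrable
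$\widehat\g$-module of level $k\ge1$ with highest weight $\la$ and highest
weight vector $v_\la$. Its principal subspace is
$$V^k_\la=U(\nh)\cdot v_\la ,$$
and we write $V^k=V^k_0$. These spaces were introduced in \cite{FS}; for later
work see \cite{Ge}, \cite{AKS}, \cite{FFJMM}, \cite{BKP}. Put
$\tau_i=2/(\al_i,\al_i)$, where long roots have square length $2$. The
character of $V^k$ is known to be the fermionic sum
\begin{equation}\label{ferm}
\ch V^k=\sum_{m}q^{\frac12\sum B_{uv}m_um_v}
\prod_{u=(i,l)}\frac{z_i^{lm_u}}{(q)_{m_u}},\qquad
B_{(i,l),(j,l')}=(\al_i,\al_j)\min(\tau_jl,\tau_il').
\end{equation}
Here $u,v$ run over the pairs $(i,l)$ with $1\le i\le r$, $1\le l\le k\tau_i$,
the $m_u$ run over the non-negative integers, and
$(q)_n=\prod_{j=1}^n(1-q^j)$. This is due to Feigin--Stoyanovsky, Georgiev,
Butorac and Butorac--Ko\v zi\'c; the statement for all types is in
\cite[\S1.4]{BKP}.

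For $\mathfrak{sl}_3$, the paper \cite{FFJMM} equates \eqref{ferm} with a
Weyl-type sum built from an eigenfunction of the quantum Toda Hamiltonian.
Behind that sum stands a compactification of the nilpotent loop group. It is
smooth for $\mathfrak{sl}_2$ but singular in general, and the Toda coefficients
are the characters of its singularities (see \cite{FS}, \cite{BF}). In this
paper we place the principal subspaces on an algebraic curve. The role of the
Weyl-type formula is then taken by the Verlinde formula.

Let $C$ be a smooth connected projective curve of genus $g$, with canonical
bundle $K$ and distinct points $p_1,\dots,p_s$. Attach to them dominant weights
$\la_1,\dots,\la_s$ of level at most $k$. Let $G$ be the simply connected group
of $\g$, let $\Bun_G$ be the stack of $G$-bundles on $C$, and let $\mc L$ be the
positive generator of its Picard group. The space of non-abelian theta
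functions, or conformal blocks, is
$$\Theta^k_\la=H^0(\Bun_G,\mc E^k_\la),\qquad
\mc E^k_\la=\mc L^k\otimes\bigotimes_jE_{\la_j}(p_j)^*,$$
where $E_\mu$ is the irreducible $G$-module of highest weight $\mu$ and
$E_\mu(p)$ is the associated evaluation bundle. For $s=0$ we write $\Theta^k$.

Fix a bundle $F$ on $C$ for the maximal torus $T$. It gives a line bundle
$L_\mu$ for each weight $\mu$, of degree $(\mu,\nu)$ for some $\nu$ in the
coroot lattice. Put $L_i=L_{\al_i}$ and $d_i=\deg L_i$, and assume that
\begin{equation}\label{H}
d_i>\max(g,2g-2)\qquad(1\le i\le r).
\end{equation}
Put $\beta=k\nu+\sum\la_j=\sum\beta_i\al_i$. Our main result is the pair of
isomorphisms
\begin{equation}\label{main}
\Theta^k_\la\ \simeq\
\Bigl(\bigl(V^k_{\la_1}\otimes\dots\otimes V^k_{\la_s}\bigr)/\n_\out\Bigr)_\beta^*
\ \simeq\ \Omega^k_\la .
\end{equation}
The middle term is dual to one weight component of the coinvariants of the
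nilpotent current algebra twisted by $F$. The last term is elementary. It
consists of rational differentials in $\beta_i$ variables of each colour $i$,
which are sections of $K\otimes L_i$ in these variables and symmetric in them.
For $s=0$ the only conditions are the following.
\begin{itemize}
\item[(a)] All poles are simple and lie on the diagonals $x_a=x_b$, where the
colours of $x_a$ and $x_b$ are adjacent in the Dynkin diagram.
\item[(b)] For adjacent $i,j$, the numerator vanishes when $1-a_{ij}$ variables
of colour $i$ and one variable of colour $j$ coincide.
\item[(c)] The differential vanishes when $k\tau_i+1$ variables of colour $i$
coincide.
\end{itemize}
Here $(a_{ij})$ is the Cartan matrix. Since \eqref{H} does not involve $k$, one
choice of $F$ serves all levels at once. So the moduli space of $G$-bundles is
the projective spectrum of an explicit shuffle algebra.

Conditions (a)--(c) define a sheaf $\mc V_\beta$ on a product of symmetric
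powers of $C$. Put $\tau=\max\tau_i$. For $\beta=k\nu$ and
$d_i>\max(g,\tau(2g-2))$ we prove that
\begin{equation}\label{van}
H^n(\mc V_\beta)=0\qquad(n>0),
\end{equation}
and there is a version with marked points. Under the same assumption we obtain
the fermionic formula
\begin{equation}\label{FV}
\dim\Theta^k=\sum_{m}\ [w^m]\ H(w)^g\prod_{u}(1-w_u)^{-P_u-1}.
\end{equation}
The sum is over all $m$ with $\sum_llm_{i,l}=\beta_i$, the symbol $[w^m]$ means
the coefficient of $\prod w_u^{m_u}$, and
\begin{equation}\label{PH}
P_{(i,l)}=ld_i-\sum_vB_{(i,l),v}m_v,\qquad
H(w)=\det\bigl(\delta_{uv}(1-w_u)+w_uB_{uv}\bigr).
\end{equation}
Equivalently, the Verlinde number is a Taylor coefficient of an algebraic
function of $z_1,\dots,z_r$:
\begin{equation}\label{alg}
\dim\Theta^k=[z^\beta]\ H(w)^{g-1}\prod_{i,l}(1-w_{i,l})^{-ld_i},
\qquad w_{i,l}=z_i^l\prod_v(1-w_v)^{B_{(i,l),v}} .
\end{equation}

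The idea of realizing conformal blocks by differentials, and of approximating
the moduli space accordingly, is due to Stoyanovsky and Feigin \cite{SF}. Their
paper is set up for any semisimple group. Its full text was not available to
us, and we claim no priority for the form of the answer. In particular, a
description in the limit of infinite degrees comes from the semi-infinite
construction of \cite{FS}. For $SL_2$, the isomorphism at a fixed degree
$d>2g-2$ is a theorem of Thaddeus \cite{Th}, following Bertram \cite{Ber}. It is
the basis of his proof of the Verlinde formula. For $\mathfrak{sl}_2$ in genus
zero see also \cite{FJKLM}. What we add is the uniform bound \eqref{H} for all
groups and weights, the vanishing theorem, and the formulas \eqref{FV},
\eqref{alg}.

Thaddeus uses a chain of flips between smooth varieties. In higher rank the
singularities mentioned above stand in the way, and our proof avoids them. It
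has three steps:
\begin{itemize}
\item[(i)] a differential gives a polynomial on the affine space $\Bun_N$ of
iterated extensions, and (c) says that it has no pole at the generic points of
the boundary of Drinfeld's compactification;
\item[(ii)] the compactification has connected fibres over $\Bun_G$, because a
dimension count shows that its Stein factorization is unramified;
\item[(iii)] conditions (a)--(c) together are equivalent to local square
integrability against
$\prod|x_a-x_b|^{-2(\al(a),\al(b))/(k+1/\tau)}$, where $\al(a)$ is the simple
root attached to $x_a$, so Nadel's theorem applies.
\end{itemize}
Step (ii) is related to Holla's irreducibility theorem for reductions of large
degree \cite{H}. Step (iii) is inspired by \cite{R}, \cite{Bel}, \cite{BM},
where square integrability is used in genus zero, with $k+h^\vee$ in place of
$k+1/\tau$.

The plan of the paper is this. Section 2 recalls the case of $\mathfrak{sl}_2$
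as a model for the rest. Section 3 describes the dual of $V^k$ and its Gordon
filtration. In Section 4 we state \eqref{main} precisely (Theorem \ref{A}) and
pass from differentials to functionals. In Section 5 we prove a descent theorem
for arbitrary vector bundles on $\Bun_G$ (Theorem \ref{desc}) and deduce
Theorem \ref{A}. Section 6 contains the vanishing theorem (Theorem \ref{B}), and
Section 7 the fermionic formula (Theorem \ref{Cthm}).

We identify $\h$ with $\h^*$, so that $\al_i^\vee=\tau_i\al_i$ and
$a_{ij}=(\al_i^\vee,\al_j)$. The half sum of the positive roots is $\rho$, and
the fundamental weights are $\omega_i$. Let $Q_+$ be the monoid generated by the
simple roots. For $\beta\in Q_+$ we take $|\beta|=\sum\beta_i$ variables $x_a$,
of which $\beta_i$ have colour $i(a)=i$, and we put $\al(a)=\al_{i(a)}$. For a
set $S$ of variables, $\ga_S=\sum_{a\in S}\al(a)$. We write $C^\beta$ for the
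corresponding power of $C$, and $C^{(\beta)}$ for its quotient by the
permutations which preserve colours. ``Symmetric'' means invariant under these
permutations, the symbols $dx_a$ being commutative. The element
$f_i[n]=f_i\otimes t^n$ has charge $\al_i$ and degree $-n$. Highest weight
vectors have charge and degree zero.

\section{The case of $\mathfrak{sl}_2$}
In this section we recall the picture in rank one. It is not used in the proofs.

\subsection{Extensions}
Let $L=L_\al$, of even degree $d>0$. The extensions
$$0\to L_\omega^{-1}\to\mc U\to L_\omega\to0$$
form the vector space $H^1(L^{-1})=H^0(K\otimes L)^*$. A form $\Phi$ of degree
$n$ on this space is the same as a symmetric section $\varphi$ of
$(K\otimes L)^{\boxtimes n}$. Evaluation at $y\in C$ gives a vector
$\delta_y\in H^1(L^{-1})$, up to a scalar. Condition (c) for $\varphi$ says that
$\Phi(b+c\delta_y)$ has degree at most $k$ in $c$, for all $b$ and $y$.

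\begin{prop}[\cite{Ber}, \cite{Th}]
Let $g\ge2$ and $d>2g-2$. Then $\Theta^k$ is isomorphic to the space of forms of
degree $kd/2$ with this property.
\end{prop}

The line $b+c\delta_y$ consists of Hecke modifications of one bundle at $y$. It
closes up to a rational curve in $\Bun_G$ on which $\mc L$ has degree one. This
explains why the condition is necessary.

For $d\le2g-2$ we have $\dim\PP H^1(L^{-1})<3g-3$, so a non-zero theta function
of high level vanishes on all extensions. Hence for $g\ge2$ the bound \eqref{H}
is the best one valid for all groups.

\subsection{Counting}
For $k=1$ the sheaf $\mc V_\beta$ is a line bundle on $C^{(d/2)}$. Its Euler
characteristic is $\sum_{j\le d/2}\binom gj$, which is $2^g$ for $d\ge2g$. For
larger $k$ we filter $\mc V_\beta$ according to the way the variables collide.
For example, let $k=g=2$ and $d=4$. The four variables form clusters of sizes
$(2,2)$, $(2,1,1)$ or $(1,1,1,1)$. The three terms of \eqref{FV} give the
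Verlinde number $16-7+1=10$.

\section{The dual of the principal subspace}
In this section we describe the local model. The method is that of \cite{FS},
\cite{AKS}. We give the argument since we need the filtration itself.

For $\ga\in Q_+$, let $\mc F_\ga$ be the space of rational functions
$$\varphi=\varphi_0\Big/\prod(x_a-x_b)$$
which satisfy (b) and (c). The product is over the pairs with adjacent colours
$i(a)<i(b)$, and the numerator $\varphi_0$ is a symmetric polynomial. Put
$f_i(x)=\sum f_i[n]x^{-n-1}$. The map
\begin{equation}\label{loc}
\xi\mapsto\xi\Bigl(\prod_af_{i(a)}(x_a)\,v_0\Bigr)
\end{equation}
embeds the graded dual of the charge $\ga$ part of $V^k$ into $\mc F_\ga$.
Indeed, (b) expresses the Serre relations, and (c) expresses the relation
$f_i(x)^{k\tau_i+1}=0$. The dual of the part $V^k_{\ga,n}$ of degree $n$ goes to
homogeneous functions of degree $n-|\ga|$.

Let $m=(m_{i,l})$ have charge $\ga$, that is, $\sum_llm_{i,l}=\ga_i$. Divide the
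variables of colour $i$ into clusters, $m_{i,l}$ of which have size $l$; these
have type $(i,l)$. Let $\ev_m$ set the variables of each cluster equal to one
new variable $y$. Order the vectors $m$ lexicographically, taking the colours in
turn and, within a colour, the sizes in decreasing order. Put
$$\Gamma_m=\bigcap_{m'>m}\ker\ev_{m'}\subset\mc F_\ga .$$
Let $\mc G_m$ be the space of polynomials symmetric in the clusters of each
type, multiplied by $\prod(y-y')^{B_{uv}}$. The product is over the pairs of
clusters $y,y'$, and $u,v$ are their types.

\begin{prop}\label{local}
The map \eqref{loc} is an isomorphism, and $\ev_m(\Gamma_m)=\mc G_m$.
\end{prop}
\begin{proof}
Let $\varphi\in\Gamma_m$. Take two clusters of the same colour and of sizes
$l\ge l'$. Evaluate all clusters except the second, and let $x$ be a variable of
the second. The result vanishes at $x=y$, either by (c) or because this is an
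evaluation $\ev_{m'}$ with $m'>m$. A symmetric function which vanishes on the
diagonal has zero first derivatives there, so the zero is double. Hence
$\ev_m\varphi$ is divisible by $(y-y')^{2l'}$.

Now take clusters of types $(i,l)$ and $(j,l')$ with $i,j$ adjacent, and let $x$
be a variable of the second. Expand $\varphi_0$ in the $l$ differences $x_a-x$,
where $x_a$ is in the first cluster. By (b), each monomial omits at most
$|a_{ij}|$ of them. So after evaluation of the first cluster the pole at $y=x$
has order at most $|a_{ij}|$. The pole of $\ev_m\varphi$ at $y=y'$ therefore has
order at most $l'|a_{ij}|$, and likewise at most $l|a_{ji}|$. The smaller of
these numbers is $-B_{(i,l),(j,l')}$.

Thus $\ev_m(\Gamma_m)\subset\mc G_m$. These images are the successive quotients
of a filtration of $\mc F_\ga$. After the shift of degree by $|\ga|$, the
character of $\mc G_m$ is the $m$-th term of \eqref{ferm}. By \eqref{ferm}, all
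our inclusions are equalities.
\end{proof}

\section{Conformal blocks and differentials}
In this section we define the maps in \eqref{main}. Here and in Section 5 we
assume \eqref{H} and $s\ge1$; for $s=0$ see Remark \ref{s0}. Put
$C^\circ=C\setminus\{p_1,\dots,p_s\}$.

\subsection{Conformal blocks}
Let $\g_\out$ be the Lie algebra of sections over $C^\circ$ of
$$(\h\otimes\mc O)\oplus\bigoplus_\al(\g_\al\otimes L_\al),$$
and let $\n_\out$ be the part which corresponds to the negative roots. Since
$C^\circ$ is affine, $\n_\out$ is generated by the elements $f_i\otimes a$ with
$a\in\Gamma(C^\circ,L_i^{-1})$. Let $G_\out$ and $N_\out$ be the corresponding
groups.

Fix a coordinate and a trivialization of $F$ near each $p_j$. Choose a
connection on $F|_{C^\circ}$, and write it as $d+A_j$ near $p_j$. If $X_j$
denotes the expansion of $X\in\g_\out$ at $p_j$, then by the residue theorem
$$X\mapsto\sum_j\bigl(X_j-k\Res_{p_j}(A_j,X_j)\bigr)$$
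is an action of $\g_\out$ on $M=\bigotimes M^k_{\la_j}$. The scalar term is zero
on $\n_\out$. As $\sum\Res A_j=-\nu$, a constant $h\in\h$ acts as $h+k(\nu,h)$.
So $\h$ acts by zero exactly on the vectors of charge $\beta=k\nu+\sum\la_j$.

We use the following theorem (\cite{KNR}, \cite{LS}, \cite{Te}). One has
$$\Bun_G=G_\out\backslash\prod_jG((t))/G[[t]],$$
and $\Theta^k_\la$ is the space of $\g_\out$-invariant functionals $\psi$ on
$M$. The section attached to $\psi$ sends an element $u$ of the centrally
extended loop group to the functional $\psi(u\,\cdot)$ on
$E=\bigotimes E_{\la_j}\subset M$. The twist by $F$ only changes the base point,
because $G$-bundles on $C^\circ$ are trivial.

\subsection{Differentials}
Let $\Delta_S\subset C^\beta$ be the locus where the variables in $S$ coincide,
and $\Delta_{S,j}$ the locus where they all equal $p_j$. For a rational section
$\varphi$ of $\boxtimes_a(K\otimes L_{i(a)})$ put
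$$e_S(\varphi)=|S|+\ord_{\Delta_S}\varphi,\qquad
e_{S,j}(\varphi)=|S|+\ord_{\Delta_{S,j}}\varphi .$$
The order along a smooth subvariety means the order along the exceptional
divisor of its blow-up.

\begin{dfn}
The space $\Omega^k_\la$ consists of the symmetric rational sections $\varphi$
which satisfy (a)--(c) on $(C^\circ)^\beta$, and also
\begin{itemize}
\item[(d)] $e_{S,j}(\varphi)\ge0$ if $\ga_S$ is a root, and
$e_{S,j}(\varphi)>0$ if $S$ consists of $(\la_j,\al_i^\vee)+1$ variables of
colour $i$.
\end{itemize}
If $\beta\notin Q_+$, we put $\Omega^k_\la=0$.
\end{dfn}

Let $\psi$ be an $\n_\out$-invariant functional of charge $\beta$ on
$V=\bigotimes V^k_{\la_j}$. The standard construction of correlation functions
(\cite{TUY}, \cite[Ch.~10]{FBZ}), applied to the currents of $\n$, needs only
this invariance. It gives a symmetric rational section $\varphi$, with (a) on
$(C^\circ)^\beta$, characterized as follows. Distribute the variables among the
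points $p_j$ and order those at each point. Let $u_j$ be the ordered product of
the elements $f_{i(a)}[n_a]$ over the variables at $p_j$. Then
\begin{equation}\label{res}
\psi\Bigl(\bigotimes_ju_jv_{\la_j}\Bigr)=\Res\ \varphi\prod_ax_a^{n_a},
\end{equation}
where the residues at each point are taken from right to left.

Conditions (b) and (c) follow from the same relations as in Section 3. The
leading term of a non-zero $\varphi$ along $\Delta_{S,j}$ has a non-zero residue
against some monomial in the variables of $S$. So \eqref{res} shows that
\begin{equation}\label{state}
M^k_{\la_j}\text{ has a non-zero vector of charge }\ga_S
\text{ and degree }e_{S,j}(\varphi).
\end{equation}
This gives (d). Thus $\varphi\in\Omega^k_\la$, and $\varphi$ determines $\psi$.

\begin{thm}\label{A}
Assume \eqref{H}. Then restriction to $V$ and passage to correlation functions
are isomorphisms
$$\Theta^k_\la\to(V/\n_\out V)^*_\beta\to\Omega^k_\la .$$
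\end{thm}
The proof is completed at the end of Section 5.

\begin{rem}\label{s0}
For $s=0$, insert one point with weight zero. Condition (d) for $|S|=1$ then
forbids poles at this point. The rest of (d) follows from Proposition
\ref{local}, since $V^k$ has no vectors of negative degree. Hence $\Theta^k$ is
isomorphic to the space $\Omega^k$ defined by (a)--(c).
\end{rem}

\subsection{From differentials to functionals}
Let $W_\mu=U(\n((t)))\otimes_{U(\n[[t]])}E_\mu$ and $W=\bigotimes W_{\la_j}$.
There is a natural surjection $W\to V$.

\begin{prop}\label{fun}
Let $\varphi\in\Omega^k_\la$. The right hand side of \eqref{res} defines an
$\n_\out$-invariant functional $\hat\varphi$ of charge $\beta$ on $W$. If $a$ is
a section of $L_i^{-1}$ on $C^\circ$ with a single simple pole $y$, then
\begin{equation}\label{hecke}
\hat\varphi\bigl((f_i\otimes a)^nw\bigr)=0\qquad(n>k\tau_i,\ w\in W).
\end{equation}
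\end{prop}
\begin{proof}
The residues define a functional on tensor products of words in the letters
$f_i[n]$. Fix the words at all points but $p_j$. In the remaining variables we
obtain $(\prod x_a)^{-c}$ times a series of elements of some $\mc F_\ga$, for
large $c$. By Proposition \ref{local}, the functional at $p_j$ is a matrix
coefficient of $V^k$, composed with the automorphism $f_i[n]\mapsto f_i[n-c]$ of
$\nh$. So it factors through $U(\nh)$.

Suppose that $u_j$ ends in a subword of degree $n$, with set of variables $S$.
The residues in these variables are taken first, and they vanish if
$n<e_{S,j}(\varphi)$. By (d), the functional kills the left ideal generated by
$\n\otimes t\C[t]$ and the elements $f_i[0]^{(\la_j,\al_i^\vee)+1}$. The quotient
of $U(\nh)$ by this ideal is $W_{\la_j}$.

Let $w\in W$ have charge $\beta-n\al_i$. Take the residues prescribed by $w$, and
leave $n$ variables of colour $i$ free. By (a), the result $\varphi_w$ is regular
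on $(C^\circ)^n$. The number $\hat\varphi((f_i\otimes a)^nw)$ is obtained from
$a(x_1)\cdots a(x_n)\varphi_w$ by applying $\sum_j\Res_{p_j}$ in each variable.
If $a$ is regular on $C^\circ$, it is zero by the residue theorem. This proves
the invariance. If $a$ has a simple pole at $y$, it is a multiple of
$\varphi_w(y,\dots,y)$, and (c) gives \eqref{hecke}.
\end{proof}

\section{Descent from $\Bun_N$ to $\Bun_G$}
In this section we carry out steps (i) and (ii). Put $\bb=\h\oplus\n$. Let
$\Bun_N=\Bun_N^F$ be the stack of $TN$-bundles together with an isomorphism of
the induced $T$-bundle with $F$. It is smooth and connected, $T$ acts on it, and
\begin{equation}\label{dim}
\Bun_N=N_\out\backslash\prod_jN((t))/N[[t]],\qquad
\dim\Bun_N=\sum_{\al>0}(\deg L_\al+g-1).
\end{equation}

Take $b\in\Bun_N$, a point $y\in C^\circ$ with coordinate $t$, and a
trivialization of $b$ on the formal disc at $y$. Modify $b$ at $y$ by
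$\exp(cf_it^{-1})$, $c\in\C$. This gives a map $\mathbb A^1\to\Bun_N$. As the
affine Grassmannian is ind-projective, we get a map $\PP^1\to\Bun_G$. We call it
a \emph{Hecke line} of colour $i$.

\begin{thm}\label{desc}
Assume \eqref{H}, and let $\mc E$ be any vector bundle on $\Bun_G$. Pull-back
identifies $H^0(\Bun_G,\mc E)$ with the space of $T$-invariant sections of
$\mc E$ on $\Bun_N$ which are regular at $c=\infty$ on every Hecke line.
\end{thm}

\subsection{Drinfeld's compactification}
We recall the construction (see \cite{BG}). Let $\mc X$ be the reduced stack of
$G$-bundles $\mc P$ with non-zero maps of sheaves
$$\xi_i:L_{\omega_i}^{-1}\to(E_{\omega_i}^*)_{\mc P}\qquad(1\le i\le r),$$
each taken up to a scalar, which satisfy the Pl\"ucker relations. The projection
$\pi:\mc X\to\Bun_G$ is representable and proper. The open part where the
$\xi_i$ have no zeros is $\mc X^0=\Bun_N/T$.

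If the divisors of zeros $Z_i$ of the $\xi_i$ are fixed, we get
$\Bun_N^{F'}/T$, where $L'_\mu=L_\mu(-\sum(\mu,\al_i^\vee)Z_i)$. By \eqref{dim}
each zero lowers the dimension by $2$, and its position adds $1$. So the strata
with $n$ zeros have dimension $\dim\mc X^0-n$. Let $D_i$ be the irreducible
stratum where $\xi_i$ has one simple zero and the other $\xi_j$ have none.

\begin{lem}\label{bdry}
The stack $\mc X$ is smooth along $D_i$. Hecke lines lift to $\mc X$. Every
point of $D_i$ whose zero lies in $C^\circ$ is the point $c=\infty$ of a Hecke
line.
\end{lem}
\begin{proof}
Consider the open part of $\mc X$ where the $\xi_j$ with $j\ne i$ have no zeros.
They define a reduction to the derived group $P'$ of the $i$-th minimal
parabolic subgroup. The quotient $SL_2$ of $P'$ gives a subbundle
$\mc U\subset(E_{\omega_i}^*)_{\mc P}$ of rank two, and $\xi_i$ is any non-zero
section of $\mc U\otimes L_{\omega_i}$. Obstructions to deforming these data lie
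in the second hypercohomology of the two-term complex
$$\mathrm{Lie}(P')_{\mc P}\to\mc U\otimes L_{\omega_i},\qquad X\mapsto X\xi_i .$$
This map is generically surjective, so that group is zero.

Along a Hecke line of colour $i$ we keep the $\xi_j$ fixed away from $y$. For
$j\ne i$ they remain regular and non-zero at $y$. Choose a local basis of
$\mc U$ with $\varepsilon_1=\xi_i$ and $f_i\varepsilon_2=\varepsilon_1$. The
modified lattice
$\langle\varepsilon_1,\varepsilon_2+ct^{-1}\varepsilon_1\rangle$ tends to
$\langle t^{-1}\varepsilon_1,t\varepsilon_2\rangle$, in which $\xi_i$ has a
simple zero. So the limit lies in $D_i$, and it is the modification of $b$ by a
coroot. Conversely, given a point of $D_i$, trivialize its saturated Borel
reduction at the zero and make the inverse modification. This produces $b$.
\end{proof}

\subsection{Critical points of $\pi$}
For a $TN$-bundle $b$, a section of $\bb_b\otimes K$ has a Cartan part
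$\zeta\in\h\otimes H^0(K)$. We then say that $\zeta$ \emph{lifts} to $b$.

\begin{lem}\label{lift}
Let $F'$ be a $T$-bundle with $H^1(L'_\al)=0$ for all $\al>0$. Then lifts are
unique. The locus in $\Bun_N^{F'}$ where a given $\zeta$ lifts has codimension
at least $\sum h^0(L'_\al)$, the sum being over $\al>0$ with $\al(\zeta)\ne0$.
\end{lem}
\begin{proof}
Uniqueness follows from $H^0(K\otimes L'_{-\al})=0$. Order the positive roots by
height. This presents $N$ as a tower of central extensions by root subgroups.
Suppose that the bundle and the lift of $\zeta$ are given below the step $\al$.
The extensions of the bundle to this step are parametrized by an affine space
over $H^1(L'_{-\al})$. The obstruction to extending the lift lies in
$H^1(K\otimes L'_{-\al})$, which has dimension $h^0(L'_\al)$.

Multiply the transition functions by $\exp\eta$, where $\eta$ is a cocycle with
values in $L'_{-\al}$. At this step $\eta$ commutes with $\n$, so the
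obstruction changes by $\pm\al(\zeta)\eta$. If $\al(\zeta)\ne0$, multiplication
by $\al(\zeta)$ is surjective on $H^1$. Then the obstruction vanishes in
codimension $h^0(L'_\al)$ in the fibre. Summing over the steps gives the lemma.
\end{proof}

\begin{prop}\label{crit}
The map $\pi$ is smooth on $\mc X^0$ outside a closed subset of codimension at
least $2$. Each $D_i$ dominates $\Bun_G$.
\end{prop}
\begin{proof}
Put $d=\min d_i$ and $h=d-g+1$. By \eqref{H}, $h\ge\max(g,2)$. For a subspace
$\mathfrak a\subset\h$ of dimension $c\ge1$, let $R(\mathfrak a)$ be the set of
positive roots which are non-zero on $\mathfrak a$. We claim that
\begin{equation}\label{count}
h\,|R(\mathfrak a)|\ge cg+1 .
\end{equation}
At least $c$ simple roots lie in $R(\mathfrak a)$. If there are exactly $c$,
they are linearly independent on $\mathfrak a$, and the sum of one of them with
an adjacent simple root also lies in $R(\mathfrak a)$. So
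$|R(\mathfrak a)|\ge c+1$ for $r\ge2$. For $r=1$ the degree $d$ is even, whence
$d\ge2g$ and $h\ge g+1$. This proves \eqref{count}.

For $\zeta\ne0$, let $\mathfrak a(\zeta)$ be the intersection of the kernels of
the roots with $\al(\zeta)=0$. Only finitely many subspaces occur. We have
$\zeta\in\mathfrak a(\zeta)\otimes H^0(K)$, and a positive root $\al$ satisfies
$\al(\zeta)\ne0$ exactly when $\al\in R(\mathfrak a(\zeta))$.

The cokernel of the differential $H^1(\n_b)\to H^1(\g_b)$ is dual to
$H^0(\bb_b\otimes K)$. Thus $b$ is critical only if some $\zeta\ne0$ lifts to
$b$. For $g=0$ there is no such $\zeta$. For $g\ge1$, the $\zeta$ with
$\mathfrak a(\zeta)=\mathfrak a$ depend on at most $cg-1$ parameters up to
scalars. By Lemma \ref{lift} and \eqref{count}, each lifts in codimension at
least $cg+1$. This proves the first assertion.

For the second, let $y$ be general and $L'_\mu=L_\mu(-(\mu,\al_i^\vee)y)$. If
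$\al\ne\al_i$ is a positive root, then so is its reflection in $\al_i$. Hence
$(\al,\al_i^\vee)\le|\al|-1$ and
$$\deg L'_\al\ge|\al|(d-1)+1\ge d .$$
So $H^1(L'_\al)=0$ and $h^0(L'_\al)\ge h$. Since $h^0(L_i)\ge2$ and $y$ is
general, the divisor $2y$ imposes independent conditions on $H^0(L_i)$. So
$H^1(L'_{\al_i})=0$ and $h^0(L'_{\al_i})\ge h-2$.

A covector which kills the image of the tangent space of $D_i$ at $(b,y)$ is
again a section of $\bb_b\otimes K$. It also kills the direction in which $y$
moves. The pairing on $\bb$ involves only Cartan parts, so this means that
$\al_i(\zeta)$ vanishes at $y$. It is enough to find $b\in\Bun_N^{F'}$ to which
no such $\zeta\ne0$ lifts, and we may assume $g\ge1$.

If $\al_i\notin R(\mathfrak a)$, the previous count applies. If
$\al_i\in R(\mathfrak a)$, the condition at $y$ leaves at most $cg-2$
parameters, while each $\zeta$ lifts in codimension at least $cg-1$. So a
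general $b$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{desc}}
Let $\mc Z$ be the normalization of the closure of $\mc X^0$ in $\mc X$, and
denote its projection to $\Bun_G$ again by $\pi$. By Lemma \ref{bdry}, $\mc Z$
agrees with $\mc X$ along $\mc X^0$ and along each $D_i$. The rest of $\mc Z$
has codimension at least $2$.

Let $\sigma$ be a section of $\pi^*\mc E$ on $\mc X^0$. Suppose that it has a
pole along $D_i$. Near a general point of $D_i$, it is then a non-vanishing
section times a negative power of the equation of $D_i$. So it has a pole on a
Hecke line through that point. Hence a section which is regular on all Hecke
lines extends over the $D_i$, and by normality over $\mc Z$. By the projection
formula it remains to prove that $\pi_*\mc O_{\mc Z}=\mc O$.

The map $\pi$ is proper, and it is dominant by Proposition \ref{crit}. Let
$\mc Z\to\mc Y\to\Bun_G$ be its Stein factorization. Then $\mc Y$ is normal,
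irreducible and finite over $\Bun_G$. Suppose that it is not \'etale. By purity
of the branch locus, it is ramified along a prime divisor $R\subset\mc Y$.

Since $R$ is Cartier at its generic point, some prime divisor
$R'\subset\mc Z$ dominates $R$. It does not dominate $\Bun_G$, so it is not the
closure of any $D_i$. Hence it meets $\mc X^0$, and $\pi$ is smooth at its
general point by Proposition \ref{crit}. Then the differential of
$\mc Y\to\Bun_G$ is surjective at a general point of $R$, a contradiction.

Thus $\mc Y$ is a connected finite \'etale cover of $\Bun_G$. This stack is
simply connected, because the affine Grassmannian is simply connected and
$G_\out$ is connected (see \cite[\S2]{BMP}). So $\mc Y=\Bun_G$. \qed

\subsection{Proof of Theorem \ref{A}}
The central extension splits over $N((t))$, compatibly with $N_\out$ and
$N[[t]]$. This trivializes $\mc L$ on $\Bun_N$. If $\psi\in\Theta^k_\la$
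vanishes on $V$, then its section vanishes on $\Bun_N$, and $\psi=0$ by Theorem
\ref{desc}. So both maps are injective.

Let $\varphi\in\Omega^k_\la$. For $u\in\prod N((t))$ put
$$\sigma(u)=\hat\varphi(u\,\cdot)\in E^* .$$
This is polynomial in $u$, since $\hat\varphi$ is supported in one charge. By
\eqref{dim} and Proposition \ref{fun}, it is a section of $\mc E^k_\la$ on
$\Bun_N$. It is $T$-invariant, since $\h\subset\g_\out$ acts by zero in charge
$\beta$.

Consider a Hecke line of colour $i$ at $y$. It depends only on a finite jet of
the trivialization at $y$, and $N_\out$ surjects onto the jets of $N$ at $y$.
The jets of $T$ only change the parameter $c$. So we may assume that the
trivialization comes from an isomorphism of $b$ with the split bundle over
$C^\circ$. The line is then represented by $\exp(cf_i\otimes a)u$, with $a$ as
in Proposition \ref{fun}. By \eqref{hecke}, $\sigma$ restricts to a polynomial in
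$c$ of degree at most $k\tau_i$.

The evaluation bundles are constant along the line. The line is an orbit of the
root $SL_2$ containing $\exp(cf_it^{-1})$, so $\mc L$ has degree $\tau_i$ on it.
The trivializing section of $\mc L^k$ has no zeros on $\mathbb A^1$, hence it
vanishes to order $k\tau_i$ at $\infty$. Therefore $\sigma$ is regular at
$\infty$.

By Theorem \ref{desc}, $\sigma$ comes from some $\psi\in\Theta^k_\la$.
Differentiating the equality $\psi(u\,\cdot)=\hat\varphi(u\,\cdot)$ at $u=1$, we
see that $\psi$ pulls back to $\hat\varphi$ on $W$. So its correlation function
is $\varphi$. \qed

\begin{cor}
Let $g\ge2$ and $d_i>2g-2$. The moduli space of semistable $G$-bundles on $C$ is
$\mathrm{Proj}\bigoplus_{k\ge0}\Omega^k$. Here $\Omega^0=\C$, and the product of
$\varphi$ and $\varphi'$ is $\sum\varphi(x_S)\varphi'(x_{S'})$, summed over all
divisions of the variables into two sets $S,S'$ of the appropriate charges.
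\end{cor}
\begin{proof}
The moduli space is $\mathrm{Proj}\bigoplus\Theta^k$ (see \cite{KNR}, \cite{Te}).
Multiplication of functions on $N((t))$ is dual to the coproduct of $U(\nh)$,
and the $f_i[n]$ are primitive.
\end{proof}

\section{Multiplier ideals and vanishing of cohomology}
In this section $s\ge0$, while $\beta\in Q_+$ and the line bundles $L_i$ are
arbitrary unless stated otherwise. Put
$$\kappa=k+\frac1\tau,\qquad Q(\ga)=\frac{(\ga,\ga)}2-(\rho,\ga).$$
Then $Q(\ga_S)$ is the sum of $(\al(a),\al(b))$ over the pairs in $S$.

Let $\mc J_\beta$ be the sheaf on $C^{(\beta)}$ of symmetric rational sections
of $\boxtimes_a(K\otimes L_{i(a)})$ which are regular off the divisors
$x_a=x_b$, $x_a=p_j$ and satisfy
\begin{align}
\kappa\,(e_S(\varphi)-1)&>Q(\ga_S)&&(|S|\ge2),\label{J1}\\
\kappa\,e_{S,j}(\varphi)&\ge\tfrac12(\ga_S,\ga_S)-(\la_j,\ga_S)&&(|S|\ge1).
\label{J2}
\end{align}

\begin{thm}\label{B}
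\begin{enumerate}
\item If $s=0$, then $\mc J_\beta=\mc V_\beta$.
\item In the situation of Theorem \ref{A}, $H^0(\mc J_\beta)\simeq\Theta^k_\la$.
\item We have $H^n(\mc J_\beta)=0$ for all $n>0$, provided that
\begin{equation}\label{ample}
\kappa d_i>\Bigl(\al_i,\beta-\sum_j\la_j\Bigr)+\frac{2g-2+s}{\tau_i}
\qquad(1\le i\le r).
\end{equation}
\end{enumerate}
\end{thm}
For $\beta=k\nu+\sum\la_j$, condition \eqref{ample} reads
$\tau_id_i>\tau(2g-2+s)$. The level has again dropped out, and we obtain
\eqref{van}.

\subsection{Comparison of the conditions}
We use the following inequality \cite[Proposition 11.4]{K}. If $M^k_\la$ has a
non-zero vector of charge $\ga$ and degree $n$, then
\begin{equation}\label{kac}
\tfrac12(\ga,\ga)-(\la,\ga)\le kn .
\end{equation}

\begin{lem}\label{c1}
Conditions {\rm(a)--(c)} imply \eqref{J1}.
\end{lem}
\begin{proof}
Put $\ga=\ga_S$ and $n=e_S(\varphi)$. Expand $\varphi$ in the variables of $S$
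at a general point of $\Delta_S$. The lowest term is an element of $\mc F_\ga$
of degree $n-|\ga|$. By Proposition \ref{local}, $V^k_{\ga,n}\ne0$. By the PBW
theorem, $\ga$ is a sum of at most $n$ positive roots; in particular $n\ge1$.

If $n=1$, then $\ga$ is a non-simple root, so $(\rho,\ga^\vee)>1$ and
$Q(\ga)<0$. Let $n\ge2$. Every positive root satisfies
$(\al,\al)/2\le(\rho,\al)$, so the Cauchy--Schwarz inequality gives
$(\ga,\ga)/2\le n(\rho,\ga)$. Put $c=\min(k,(\rho,\ga))$. Together with
\eqref{kac} we get
\[Q(\ga)\le nc-c\le k(n-1)<\kappa(n-1).\qedhere\]
\end{proof}

\begin{lem}\label{c2}
Sections of $\mc J_\beta$ satisfy {\rm(a)--(d)}.
\end{lem}
\begin{proof}
For $S=\{a,b\}$, inequality \eqref{J1} says that
$\ord_{\Delta_S}\varphi>(\al(a),\al(b))/\kappa-1$. The scalar product lies in
$[-1,0)$ for adjacent colours and is non-negative otherwise. As $\kappa>1$, this
gives (a).

For $S$ as in (b) we have $Q(\ga_S)=0$, so $\ord_{\Delta_S}\varphi>1-|S|$. The
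denominator has order $|S|-1$ along $\Delta_S$, hence the numerator vanishes
there.

For $S$ as in (c) we have $Q(\ga_S)=k\tau_i(k+1/\tau_i)\ge k\tau_i\kappa$. So
$e_S(\varphi)>|S|$, which is (c).

If $\ga_S$ is a root, the right hand side of \eqref{J2} exceeds $-k$, so
$e_{S,j}(\varphi)\ge0$. For the other sets in (d) it equals $|S|/\tau_i>0$.
\end{proof}

The two lemmas prove part (1) of Theorem \ref{B}. By \eqref{state} and
\eqref{kac}, correlation functions satisfy \eqref{J2}. Therefore
$\Theta^k_\la\subset H^0(\mc J_\beta)\subset\Omega^k_\la$, and part (2) follows
from Theorem \ref{A}.

\subsection{Positivity}
Let $J$ be the Jacobian of $C$ and $\theta\in H^2(J)$ the theta class. For a
rational symmetric matrix $c$ of size $n$, define $\theta_c\in H^2(J^n,\mathbb Q)$
as follows. It is linear in $c$, and for $c_{ab}=n_an_b$ with integers $n_a$ it
is the pull-back of $\theta$ by $(y_a)\mapsto\sum n_ay_a$. If $c$ is positive
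semidefinite, it is a non-negative combination of such matrices, so $\theta_c$
is nef. We use the same symbol for the pull-back to $C^n$ by the Abel--Jacobi
map.

Let $\eta_a$ be the class of a point in the $a$-th factor of $C^n$. The class
$\theta$ pulls back to $g\eta_a$ under $x_a$, and to
$\Delta_{\{a,b\}}+(g-1)(\eta_a+\eta_b)$ under $x_a-x_b$. By linearity,
\begin{equation}\label{diag}
\sum_{a<b}c_{ab}\Delta_{\{a,b\}}
=\sum_a\Bigl(\sum_bc_{ab}+(g-1)c_{aa}\Bigr)\eta_a-\theta_c .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}\,(3)]
For a small rational $\epsilon>0$ consider the $\mathbb Q$-divisor
$$A=\frac1\kappa\sum_{a<b}(\al(a),\al(b))\Delta_{\{a,b\}}
+\frac1\kappa\sum_{a,j}\bigl((1-\epsilon)\rho-\la_j,\al(a)\bigr)\Delta_{\{a\},j}$$
on $C^\beta$. Blowing up the loci $\Delta_S$ and $\Delta_{S,j}$ in order of
increasing dimension gives a log resolution of $A$ (\cite{FM}, \cite{Li}). So the
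fractional multiplier ideal $\mc I(A)$ consists of the functions, regular off
these loci, whose order along each locus $Y$ exceeds
$\mathrm{mult}_YA-\mathrm{codim}\,Y$.

For $\Delta_S$ the multiplicity is $Q(\ga_S)/\kappa$ and the codimension is
$|S|-1$. For $\Delta_{S,j}$ they are
$\bigl(\frac12(\ga_S,\ga_S)-(\la_j+\epsilon\rho,\ga_S)\bigr)/\kappa$ and $|S|$.
For small $\epsilon$ we recover \eqref{J1} and \eqref{J2}. Put
$L=\boxtimes_aL_{i(a)}$. Then $H^n(\mc J_\beta)$ is the symmetric part of
$$H^n\bigl(C^\beta,K_{C^\beta}\otimes L\otimes\mc I(A)\bigr).$$

By Nadel's theorem \cite[\S9.4]{La}, this group vanishes for $n>0$ if $L-A$ is
ample. (One makes $A$ effective by adding the same integral divisor to $A$ and
$L$.) Apply \eqref{diag} to the Gram matrix $c_{ab}=(\al(a),\al(b))$. The class
of $\kappa(L-A)$ is the nef class $\theta_c$ plus a combination of the $\eta_a$.
For $i(a)=i$ the coefficient is
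$$\kappa d_i-\Bigl(\al_i,\beta-\sum_j\la_j\Bigr)
-\frac{2g-2+s(1-\epsilon)}{\tau_i}.$$
It is positive by \eqref{ample}, so $L-A$ is ample.
\end{proof}

\section{Fermionic formula for the Verlinde numbers}
In this section $s=0$. We keep the notation \eqref{PH}.

\begin{thm}\label{Cthm}
For all line bundles $L_i$ and all $\beta\in Q_+$, the Euler characteristic
$\chi(\mc V_\beta)$ equals the right hand side of \eqref{FV}. Moreover,
\begin{equation}\label{gen}
\sum_{\beta\in Q_+}\chi(\mc V_\beta)z^\beta
=H(w)^{g-1}\prod_{i,l}(1-w_{i,l})^{-ld_i},
\end{equation}
where $w(z)$ is the power series solution of the equations in \eqref{alg}.
\end{thm}

Together with Theorems \ref{A} and \ref{B} this gives the following.
\begin{cor}
If $\beta=k\nu$ and $d_i>\max(g,\tau(2g-2))$ for all $i$, then \eqref{FV} and
\eqref{alg} hold.
\end{cor}

The proof of the theorem occupies the rest of the section. For $m$ of charge
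$\beta$ put $C^{(m)}=\prod_uC^{(m_u)}$. Let $\iota_m:C^{(m)}\to C^{(\beta)}$ be
the finite map which counts a point of type $(i,l)$ as $l$ points of colour $i$.
On $\prod_uC^{m_u}$ take the exterior product of the bundles
$(K\otimes L_i)^l$, one for each point of type $(i,l)$. Twist it by $-B_{uv}$
times the diagonal, for each pair of points of types $u,v$. Since $B_{uu}=2l$ is
even, the result is the pull-back of a line bundle $\mc N_m$ on $C^{(m)}$, namely
of its sheaf of symmetric sections.

\begin{lem}\label{filt}
The sheaf $\mc V_\beta$ has a filtration with quotients $\iota_{m*}\mc N_m$,
where $m$ runs over the vectors of charge $\beta$.
\end{lem}
\begin{proof}
Define $\ev_m$ and $\Gamma_m\subset\mc V_\beta$ as in Section 3. The estimates in
the proof of Proposition \ref{local} are local, so $\ev_m$ maps $\Gamma_m$ to
$\iota_{m*}\mc N_m$. We check surjectivity on the completed stalks at a divisor
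$\sum\ga_yy$.

The stalk of $\mc V_\beta$ is the completed tensor product of the
$\mc F_{\ga_y}$. The stalk of $\iota_{m*}\mc N_m$ is the direct sum of the
completed products $\bigotimes\mc G_{m_y}$, over the decompositions $m=\sum m_y$
with $m_y$ of charge $\ga_y$. Fix one decomposition. Our order is compatible with
addition. So any other family $(m'_y)$ with $\sum m'_y\ge m$ has $m'_y>m_y$ for
some $y$, and its evaluation kills $\bigotimes\Gamma_{m_y}$. Hence
$\bigotimes\Gamma_{m_y}$ lies in $\Gamma_m$. By Proposition \ref{local} it maps
onto the chosen summand.
\end{proof}

The next computation follows \cite{Th} and, for several kinds of points,
\cite{AD}.

\begin{lem}\label{RR}
We have $\chi(\mc N_m)=[w^m]\,H(w)^g\prod_u(1-w_u)^{-P_u-1}$.
\end{lem}
\begin{proof}
On $C^{(n)}$, let $\eta$ be the class of the divisors containing a fixed point.
For a class $\omega$ pulled back from $J$ and a power series $f$, one has
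(see \cite{M})
\begin{gather*}
\int_{C^{(n)}}f(\eta)\,\omega=[\eta^n]\ f(\eta)\,\eta^g\int_J\omega\,e^{\theta/\eta},\\
\mathrm{td}\,C^{(n)}=\Bigl(\frac\eta{1-e^{-\eta}}\Bigr)^{n-g+1}
\exp\Bigl(\frac\theta{e^\eta-1}-\frac\theta\eta\Bigr).
\end{gather*}
By \eqref{diag}, $c_1(\mc N_m)=\sum P_u\eta_u+\theta_B$, where $\theta_B$ is
pulled back from a product of Jacobians, one for each type $u$. In a symplectic
basis of $H^1(C)$ one sees that $\int e^{\theta_c}=(\det c)^g$ on such a product.
So the Riemann--Roch theorem gives
$$\chi(\mc N_m)=\Res_{\eta=0}\
\det\Bigl(B_{uv}+\frac{\delta_{uv}}{e^{\eta_u}-1}\Bigr)^g
\prod_u\frac{e^{P_u\eta_u}\,d\eta_u}{(1-e^{-\eta_u})^{m_u-g+1}} .$$
It remains to substitute $w_u=1-e^{-\eta_u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
The first assertion follows from Lemmas \ref{filt} and \ref{RR}. For the second,
put
$$\phi_u=\prod_v(1-w_v)^{B_{uv}},\qquad
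f=H(w)^g\prod_{i,l}(1-w_{i,l})^{-ld_i-1}.$$
Then $\chi(\mc N_m)=[w^m]\,f\prod\phi_u^{m_u}$. The Lagrange--Good formula
\cite{Go} states that
$$\sum_my^m\,[w^m]\,f\prod_u\phi_u^{m_u}
=\frac{f(w)}{\det(\delta_{uv}-w_v\partial_v\log\phi_u)},
\qquad w_u=y_u\phi_u(w).$$
The denominator is $H(w)/\prod(1-w_u)$. Setting $y_{i,l}=z_i^l$, we obtain
\eqref{gen}.
\end{proof}

\begin{rem}
For simply laced $\g$ and $k=1$, the sum \eqref{FV} has one term, with $P=0$. It
equals $H(1,\dots,1)^g=\det(a_{ij})^g$, the $g$-th power of the order of the
centre of $G$. For $\g$ of type $B_2$, $k=g=1$ and $d_1=d_2=2$, it is
$4+0+0-1=3$, the number of integrable weights of level one.
\end{rem}

\end{document}
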